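\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newcommand{\Field}{\mathbb{K}}
\newcommand{\Ring}{\mathfrak{R}}
\newcommand{\Sub}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\lfr}{\mathfrak{l}}
\newcommand{\qfr}{\mathfrak{q}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\Jfr}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title{Murphy's Law for Powers of Binomial Edge Ideals}
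\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Generalized binomial edge ideals are radical, their components are rational, and their regularity is at most the
  number of vertices. Their powers are shown here to be universal: up to an affine factor, every variety defined over
  the algebraic closure of the prime field occurs as an embedded component. This holds already for ordinary binomial
  edge ideals of bipartite graphs of large girth. As a consequence, the regularity of powers can be doubly exponential
  in the number of vertices. For an explicit graph on $34$ vertices, and hence for almost all graphs, the degrees of
  the generators of the symbolic powers grow at least quadratically, and the symbolic Rees algebra is not Noetherian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G$ be a simple graph with $n$ vertices, let $d_{0}\ge2$, and let $\Field$ be a field. Consider a matrix of
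unknowns $p_{ix}$ with rows $i=1,\dots,d_{0}$ and with one column $\tilde p_{x}$ for each vertex $x$, and let
$\Ring=\Field[p_{ix}]$. Write $D_{xy}$ for the ideal generated by the minors
\begin{equation*}
  f^{ij}_{xy}=p_{ix}p_{jy}-p_{iy}p_{jx},\qquad 1\le i<j\le d_{0}.
\end{equation*}
The sum $I_{G}$ of the ideals $D_{xy}$ over all edges $(x,y)$ is the \emph{generalized binomial edge ideal} of $G$. It
was introduced by Rauh~\cite{Rauh} in order to study conditional independence statements. For $d_{0}=2$ it is the
binomial edge ideal of~\cite{HHHKR,Ohtani}. By~\cite{Rauh}, $I_{G}$ has a square-free initial ideal that does not depend
on $\Field$, and its associated primes define rational varieties that can be read off from the graph. Moreover, its
Castelnuovo--Mumford regularity satisfies $\reg I_{G}\le n$, see~\cite{MatsudaMurai,Kumar}.

Much recent work aims at a similar description of the powers $I_{G}^{k}$ and the symbolic powers $I_{G}^{(k)}$. The main
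questions are to find the embedded primes of $I_{G}^{k}$~\cite{EneHerzog,ERT,NS}, to bound its
regularity~\cite{JKS,ERT,ShenZhu}, and to understand the symbolic Rees algebra
$\bigoplus_{k}I_{G}^{(k)}$~\cite{JBR,Ramirez}. Answers are known for special classes of graphs. The model is the theory
of monomial edge ideals. There, for every graph, the associated primes of the powers are generated by unknowns, the
$k$th power has regularity at most $2k+n-2$~\cite{HerzogHibi}, and the symbolic Rees algebra is
Noetherian~\cite{HHT}.

The present paper shows that none of these three statements has an analogue for binomial edge ideals. For every field
and every $d_{0}\ge2$:
\begin{itemize}
\item Every affine scheme of finite type over $\ZZ$ is realized, up to an affine factor, by a colon ideal $I_{G}^{k}:f$
  (Theorem~\ref{thm:universal}). Thus the embedded components of the powers are essentially arbitrary varieties. In the
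  terminology of~\cite{Vakil}, they satisfy Murphy's law.
\item There are graphs with $\reg I_{G}^{k}\ge 2k+2^{2^{\kappa n}}$ for all $k\ge n$, where $\kappa>0$ is an absolute
  constant (Theorem~\ref{thm:regularity}).
\item There is a graph for which $I_{G}^{(k)}$ needs generators of degree at least
  $\frac14\lfloor k/15\rfloor^{2}$ (Theorem~\ref{thm:symbolic}). So its symbolic Rees algebra is not Noetherian, and
  the question of Herzog, Hoa and Trung~\cite{HHoaT} whether the regularity of symbolic powers has a linear bound has a
  negative answer already for binomial edge ideals.
\end{itemize}
Such behaviour is typical for large graphs (Corollary~\ref{cor:random}). Remark~\ref{rem:comparison} relates the
results and the methods to earlier work.

\section{The embedded primes}
\label{sec:embedded}

In this section $\Field=\ZZ$ is also allowed. All rings are commutative.

\begin{defi}
  \label{def:cylinder}
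  An \emph{open cylinder} over a ring $B$ is a ring isomorphic to $B[\xi_{1},\dots,\xi_{N}][1/h]$, where the polynomial
  $h$ is non-zero modulo every prime ideal of $B$. A ring has \emph{size} at most $s$ if it has a presentation over
  $\ZZ$ with at most $s$ generators $Y_{i}$ and at most $s$ relations, each of the form
  \begin{equation*}
    Y_{i}=1,\qquad Y_{i}+Y_{j}=Y_{l}\qquad\text{or}\qquad Y_{i}Y_{j}=Y_{l}.
  \end{equation*}
\end{defi}

An open cylinder corresponds to a principal open subset of $\Spec B\times\mathbb{A}^{N}$ that maps onto $\Spec B$. It is
smooth and faithfully flat over $B$. The notion is transitive and compatible with base change. Every finitely generated
ring has finite size, as one sees by adding a generator for each intermediate result in the evaluation of its relations.

\begin{thm}
  \label{thm:universal}
  Let $B$ be a finitely generated ring, and let $\gamma\ge1$. There are a connected bipartite graph $G$, of maximal
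  degree four and girth at least $\gamma$, and an exponent $k\le n$ with the following property: For every $d_{0}\ge2$
  and every $\Field$ there exist $f,g\in\Ring$ such that
  \begin{equation*}
    \big(\Ring/(I_{G}^{k}:f)\big)[1/g]\quad\text{is an open cylinder over}\quad B\otimes\Field.
  \end{equation*}
  If $\gamma$ is fixed and $B$ has size at most $s$, then $G$ can be chosen with $n=O(s)$.
\end{thm}

The idea is as follows. Some vertices of $G$ represent points $t_{c}$ on a projective line. Pairs of points are binary
quadrics, and a linear dependence between three such quadrics can express that $t_{a}+t_{b}=t_{c}+t_{d}$ or that
$t_{a}t_{b}=t_{c}t_{d}$. These quadrics are not visible in $I_{G}$. In a suitable multidegree of $I_{G}^{k}$ they are
produced by the matchings of~$G$. Two lemmas prepare the proof.

Let $C$ be a finite set that contains the symbol $0$. Take unknowns $t_{c}$ for $c\in C\setminus\{0\}$, and put
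$t_{0}=0$. An \emph{elementary system} $\Sigma$ is a finite list of equations, each of which is either
\begin{align*}
  \text{\emph{additive}:}&\quad t_{a}+t_{b}=t_{c}+t_{d}&&(a,b,c,d\in C),\text{ or}\\
  \text{\emph{multiplicative}:}&\quad t_{a}t_{b}=t_{c}t_{d}&&(a,b,c,d\in C\setminus\{0\}).
\end{align*}
Indices and equations may be repeated. For $\eps\in\Sigma$ let $\phi_{\eps}$ be the difference of the two sides. Let
$B_{\Sigma}$ be obtained from $\ZZ[t_{c}]/(\phi_{\eps}:\eps\in\Sigma)$ by inverting all unknowns that occur in a
multiplicative equation.

\begin{lemma}
  \label{lem:elementary}
  If $B$ has size at most $s$, then there is an elementary system $\Sigma$ with $O(s)$ unknowns and equations such that
  $B_{\Sigma}$ is an open cylinder over $B$.
\end{lemma}
\begin{proof}
  Add a generator $\theta$ to the presentation of $B$. Replace each relation $Y_{i}Y_{j}=Y_{l}$ by five new generators
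  $W_{1},\dots,W_{5}$ and the relations
  \begin{gather*}
    Y_{i}+\theta=W_{1},\qquad Y_{j}+\theta=W_{2},\qquad W_{1}+Y_{j}=W_{3},\\
    W_{1}W_{2}=W_{4},\qquad \theta W_{3}=W_{5},\qquad Y_{l}+W_{5}=W_{4}.
  \end{gather*}
  The first five relations give $W_{4}-W_{5}=Y_{i}Y_{j}$. So the result is a presentation of $B[\theta]$ in which every
  generator that occurs in a product relation is a monic polynomial in $\theta$. Take an unknown $t_{Y}$ for each
  generator $Y$, and one further unknown $t_{1}$. Translate the relations $Y=1$, $Y+Y'=Y''$ and $YY'=Y''$ into
  \begin{equation*}
    t_{Y}+t_{0}=t_{1}+t_{0},\qquad t_{Y}+t_{Y'}=t_{Y''}+t_{0},\qquad t_{Y}t_{Y'}=t_{Y''}t_{1},
  \end{equation*}
  and add the equation $t_{1}t_{1}=t_{1}t_{1}$. The substitution $t_{Y}=t_{1}Y$ identifies $B_{\Sigma}$ with
  $B[\theta,t_{1}][1/h]$, where $h$ is the product of $t_{1}$ and a monic polynomial in $\theta$.
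\end{proof}

To an equation $\eps$ with indices $a,b,c,d$ associate three \emph{types}, which are pairs of elements of
$C\cup\{\infty\}$, and a monomial $\nu_{\eps}$ in new unknowns $X=(X_{1},\dots,X_{d_{0}})$:
\begin{align*}
  &(\infty,\infty),\ (a,b),\ (c,d), && \nu_{\eps}=X_{1}X_{2}, &&\text{if $\eps$ is additive},\\
  &(0,\infty),\ (a,b),\ (c,d), && \nu_{\eps}=X_{1}^{2}, &&\text{if $\eps$ is multiplicative}.
\end{align*}
Let $A$ be a ring with elements $t_{c}$ and $s_{ic}$ for $c\in C$ and $3\le i\le d_{0}$. Assume that $t_{0}=s_{i0}=0$
and that the $t_{c}$ occurring in multiplicative equations are units. Let $\sfr$ be the ideal generated by all $s_{ic}$.
Put
\begin{equation}
  \label{eq:points}
  e_{c}=(1,t_{c},s_{3c},\dots,s_{d_{0}c}),\qquad e_{\infty}=(0,1,0,\dots,0).
\end{equation}
Let $\lfr_{c}\subseteq A[X]$ be the ideal of $2$-minors of the two vectors $e_{c}$ and $X$, so that
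\begin{equation*}
  \lfr_{c}=(X_{2}-t_{c}X_{1},\ X_{i}-s_{ic}X_{1}:i\ge3),\qquad \lfr_{\infty}=(X_{1},\ X_{i}:i\ge3).
\end{equation*}
Finally, let $\qfr_{\eps}$ be the sum of the ideals $\lfr_{c}\lfr_{c'}$ over the three types $(c,c')$ of $\eps$.

\begin{lemma}
  \label{lem:quadrics}
  \leavevmode
  \begin{enumerate}
  \item[(i)] The degree two part of $A[X]/(\qfr_{\eps}+\sfr A[X])$ is generated by $\nu_{\eps}$, whose annihilator in
    $A$ is $\sfr+(\phi_{\eps})$. The degree three part is zero.
  \item[(ii)] $\nu_{\eps}\in\qfr_{\eps}+\sfr A[X]+\lfr_{c'}$ for every $c'\in C\cup\{\infty\}$.
  \item[(iii)] If $\eps$ is the equation $t_{c}+t_{0}=t_{c}+t_{0}$, then $s_{ic}\nu_{\eps}\in\qfr_{\eps}$ for all
    $i\ge3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i) and (ii) work modulo $\sfr$. Then each $\lfr_{c}$ contains $X_{i}$ for $i\ge3$. Hence $\qfr_{\eps}$ contains
  $X_{i}(\lfr_{\infty}+\lfr_{a})=X_{i}(X_{1},\dots,X_{d_{0}})$, and in degrees at least two these $X_{i}$ may be set to
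  zero. The three remaining binary quadrics generate the ideal
  \begin{align*}
    &\big(X_{1}^{2},\ X_{2}^{2}-(t_{a}+t_{b})X_{1}X_{2},\ \phi_{\eps}X_{1}X_{2}\big)&&\text{in the additive case},\\
    &\big(X_{1}X_{2},\ X_{2}^{2}+t_{a}t_{b}X_{1}^{2},\ \phi_{\eps}X_{1}^{2}\big)&&\text{in the multiplicative case}.
  \end{align*}
  This gives (i), since $t_{a}t_{b}$ is a unit in the second case. Statement (ii) is clear for $c'=\infty$. Otherwise
  impose $X_{2}=t_{c'}X_{1}$. In the first case this gives $X_{1}X_{2}=t_{c'}X_{1}^{2}=0$. In the second case it gives
  $t_{a}t_{b}X_{1}^{2}=-X_{2}^{2}=-t_{c'}X_{1}X_{2}=0$. Statement (iii) follows from
  \begin{equation*}
    s_{ic}X_{1}X_{2}=(X_{2}-t_{c}X_{1})X_{i}-(X_{i}-s_{ic}X_{1})X_{2}+t_{c}X_{1}X_{i}
    \in\lfr_{c}\lfr_{0}+\lfr_{\infty}^{2}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
  Choose $\Sigma$ as in Lemma~\ref{lem:elementary}. For each $c\in C$ append two copies of the equation
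  $t_{c}+t_{0}=t_{c}+t_{0}$. This does not change $B_{\Sigma}$, and it suffices to obtain an open cylinder over
  $B_{\Sigma}\otimes\Field$. There are four steps.

  \medskip\noindent
  {\em Step 1: The graph.}
  Let $L=\max\{2,\gamma\}$. The elements of $C$ and three further symbols $\infty,\alpha,\beta$ are called
  \emph{colours}. For each $\eps\in\Sigma$ take two adjacent vertices $v_{\eps},w_{\eps}$, called \emph{hubs}. For each
  of the three types $(c,c')$ of $\eps$ join them by a path
  \begin{equation*}
    v_{\eps},u_{1},u_{2},\dots,u_{2L},w_{\eps}
  \end{equation*}
  with new inner vertices, called a \emph{handle}. Give $u_{1},\dots,u_{2L}$ the colours
  $c,\alpha,\beta,\dots,\alpha,\beta,c'$. Only the inner vertices of handles are coloured, and every colour occurs. The
  graph constructed so far is bipartite; fix a bipartition.

  For each colour $c$ let $x_{1},\dots,x_{l}$ be the vertices of this colour. Add a new path $x'_{1},\dots,x'_{l}$, and
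  join $x'_{j}$ to $x_{j}$ by a new path of length $L$ or $L+1$, chosen so that the bipartition extends. The new edges
  form a tree $T_{c}$ with root $r_{c}=x'_{1}$, in which the $x_{j}$ are leaves.

  The resulting graph $G$ is bipartite, and it is connected through $T_{\alpha}$. The hubs have degree four, and all
  other vertices have degree at most three. Every cycle contains a handle or one of the joining paths, so the girth is
  at least $L$. Let $k=HL+1$, where $H=3|\Sigma|$ is the number of handles. Then $k\le n=O(L^{2}s)$.

  \medskip\noindent
  {\em Step 2: A change of coordinates.}
  Invert $f^{12}_{r_{0}r_{\infty}}$. This is the determinant of the matrix $M$ whose columns are $\tilde p_{r_{0}}$,
  $\tilde p_{r_{\infty}}$ and the last $d_{0}-2$ unit vectors. Put $q_{x}=M^{-1}\tilde p_{x}$. Then $q_{r_{0}}=e_{0}$ and
  $q_{r_{\infty}}=e_{\infty}$. The entries $q_{ix}$ of the other columns are new coordinates, and $D_{xy}$ is generated
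  by the $2$-minors of $q_{x}$ and $q_{y}$.

  For each colour $c\neq0,\infty$ invert $q_{1r_{c}}$, and define coordinates $t_{c}$, $s_{ic}$ by
  $q_{r_{c}}=q_{1r_{c}}e_{c}$, with $e_{c}$ as in~\eqref{eq:points}. For each colour $c$ and each vertex $x\neq r_{c}$
  of $T_{c}$ write
  \begin{equation*}
    q_{x}=z_{x}e_{c}+y_{x},
  \end{equation*}
  where $z_{x}=q_{1x}$ if $c\neq\infty$ and $z_{x}=q_{2x}$ if $c=\infty$. One entry of the vector $y_{x}$ is zero. Its
  other entries and $z_{x}$ are coordinates that replace $q_{x}$. Invert $z_{x}$ whenever $x$ is not coloured. Finally,
  invert $t_{\alpha}-t_{\beta}$, all $t_{\alpha}-t_{c}$ and $t_{\beta}-t_{c}$ with $c\in C$, and all $t_{c}$ that occur
  in multiplicative equations. The result is a ring
  \begin{equation*}
    \Ring'=\Ring[1/g]=A[y,z,q].
  \end{equation*}
  Here $y$ stands for the coordinates in all $y_{x}$, the list $z$ consists of the $z_{u}$ with $u$ coloured, and $q$
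  consists of the entries of the columns of the hubs. The ring $A$ is a localization of the polynomial ring over
  $\Field$ in the remaining coordinates. As above let $\sfr=(s_{ic}:c\in C,\ i\ge3)$, and put
  $\bfr=\sfr+(\phi_{\eps}:\eps\in\Sigma)\subseteq A$. Then $A/\bfr$ arises from a polynomial ring over
  $B_{\Sigma}\otimes\Field$ by inverting polynomials that each have a coefficient $1$. Hence it is an open cylinder over
  $B_{\Sigma}\otimes\Field$.

  If $x$ is the parent of $x'$ in $T_{c}$, then $x$ is not coloured. So $q_{x}$ is a unit multiple of $e_{c}$ modulo
  $y_{x}$ (where $y_{r_{c}}=0$), and $D_{xx'}+(y_{x})=(y_{x},y_{x'})$. By induction from the roots, the edges of the
  trees generate the ideal $(y)$. If two adjacent vertices have colours $c,c'$, then the first $2$-minor of
  $e_{c},e_{c'}$ is a unit. Therefore, modulo $(y)$, the successive edges of a handle of type $(c,c')$ contribute the
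  ideals
  \begin{equation*}
    J_{0}=z_{u_{1}}\lfr_{c}(v_{\eps}),\qquad J_{i}=(z_{u_{i}}z_{u_{i+1}})\quad(0<i<2L),\qquad
    J_{2L}=z_{u_{2L}}\lfr_{c'}(w_{\eps}),
  \end{equation*}
  where $\lfr_{c}(x)$ is obtained from $\lfr_{c}$ by substituting $q_{x}$ for $X$. Let $J\subseteq A[z,q]$ be the sum of
  these ideals, for all handles, and of all $D_{v_{\eps}w_{\eps}}$. Then $I_{G}\Ring'=(y)+J\Ring'$.

  \medskip\noindent
  {\em Step 3: The hubs.}
  For $\eps\in\Sigma$ write $v=v_{\eps}$ and $w=w_{\eps}$, and put
  \begin{equation*}
    Q_{\eps}=D_{vw}+\sum\lfr_{c}(v)\,\lfr_{c'}(w)\subseteq A[q_{v},q_{w}],
  \end{equation*}
  where the sum is over the three types of $\eps$. Let $\mu_{\eps}=q_{1v}q_{2w}$ if $\eps$ is additive, and
  $\mu_{\eps}=q_{1v}q_{1w}$ otherwise. The substitution $q_{v},q_{w}\mapsto X$ identifies the part of bidegree $(i,j)$ of
  $A[q_{v},q_{w}]/D_{vw}$ with the part of degree $i+j$ of $A[X]$. For $i,j\ge1$ it takes the corresponding part of
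  $Q_{\eps}$ onto that of $\qfr_{\eps}$, and those of $\lfr_{c}(v)$ and of $\lfr_{c}(w)$ onto that of $\lfr_{c}$. It
  takes $\mu_{\eps}$ to $\nu_{\eps}$.

  Let $Q\subseteq A[q]$ be generated by all $Q_{\eps}$, and let $\mu=\prod_{\eps}\mu_{\eps}$. Each equation
  $t_{c}+t_{0}=t_{c}+t_{0}$ occurs twice, so Lemma~\ref{lem:quadrics}(iii) gives $\sfr\,\mu/\mu_{\eps}\subseteq Q$ for
  every $\eps$. Multiplying the relations in Lemma~\ref{lem:quadrics}(i) and (ii) by $\mu/\mu_{\eps}$ now yields
  \begin{equation}
    \label{eq:hubs}
    \big(\bfr+(q)\big)\mu\subseteq Q\qquad\text{and}\qquad\mu\in Q+\lfr_{c}(x)
  \end{equation}
  for every hub $x$ and every $c\in C\cup\{\infty\}$. The part of $A[q]/(Q+\bfr A[q])$ that has degree one in each hub
  is a tensor product over $A/\bfr$, with one factor for each $\eps$. By Lemma~\ref{lem:quadrics}(i) this factor is free
  with basis $\mu_{\eps}$. Hence
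  \begin{equation}
    \label{eq:annihilator}
    \{a\in A: a\mu\in Q\}=\bfr.
  \end{equation}

  \medskip\noindent
  {\em Step 4: The colon ideal.}
  Let $Z$ be the product of the $z_{u}$ over all coloured vertices, and let $f=Z\mu$. The claim is that
  \begin{equation}
    \label{eq:colon}
    I_{G}^{k}\Ring':f=\bfr\Ring'+(y,z,q).
  \end{equation}
  After multiplying $f$ by a power of $g$, this proves the theorem.

  Consider a handle of type $(c,c')$ with hubs $v,w$, and let $Z'=z_{u_{1}}\cdots z_{u_{2L}}$. Then
  \begin{equation*}
    J_{1}J_{3}\cdots J_{2L-1}=(Z'),\qquad J_{0}J_{2}\cdots J_{2L}=Z'\lfr_{c}(v)\lfr_{c'}(w).
  \end{equation*}
  These products have $L$ and $L+1$ factors. It follows that $Z\in J^{k-1}$ and $ZQ\subseteq J^{k}$. Thus $y$ lies in
  the colon ideal, and by~\eqref{eq:hubs} so do $\bfr$ and $q$. For odd $i$ the product
  \begin{equation*}
    J_{0}J_{2}\cdots J_{i-1}\cdot J_{i}J_{i+2}\cdots J_{2L-1}=z_{u_{i}}Z'\lfr_{c}(v)
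  \end{equation*}
  has $L+1$ factors. Hence $z_{u_{i}}Z\,(Q+\lfr_{c}(v))\subseteq J^{k}$, and $z_{u_{i}}f\in J^{k}$ by~\eqref{eq:hubs}.
  For even $i$ the same argument applies from the other end of the handle. So the right hand side of~\eqref{eq:colon} is
  contained in the left hand side.

  For the converse it remains to consider $a\in A$ with $af\in I_{G}^{k}\Ring'$. Setting $y=0$ gives $aZ\mu\in J^{k}$.
  Each product of $k$ of the summands that define $J$ is a monomial in $z$ times an ideal generated in $A[q]$. Only
  those products whose monomial is square-free contribute to the coefficient of $Z$. Such a product either has a factor
  $D_{v_{\eps}w_{\eps}}$, or it has at least $L+1$ factors from one handle, because $k>HL$. In the second case no two of
  their indices are equal or consecutive, so they are $J_{0},J_{2},\dots,J_{2L}$. In both cases the ideal in $A[q]$ is
  contained in $Q$. Therefore $a\mu\in Q$, and $a\in\bfr$ by~\eqref{eq:annihilator}.
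\end{proof}

\begin{cor}
  \label{cor:murphy}
  Let $d_{0}\ge2$.
  \begin{enumerate}
  \item[(i)] Let $\Field$ be an algebraically closed field, and let $Y$ be an irreducible affine variety defined over
    the algebraic closure of its prime field. Then some $I_{G}^{k}$ has an embedded prime $P$ such that an open subset
    of the variety of $P$ is isomorphic to an open subset of $Y\times\mathbb{A}^{N}$ that maps onto $Y$.
  \item[(ii)] For every prime number $\ell$ there are $G$ and $k$ such that the Hilbert functions of $I_{G}^{k}$ in
    characteristic $\ell$ and in characteristic zero differ.
  \end{enumerate}
  In both cases $G$ can be chosen bipartite, of maximal degree four and of arbitrarily large girth.
\end{cor}
\begin{proof}
  (i) Let $B$ be the quotient of the polynomial ring over $\ZZ$ by the ideal of all integer polynomials that vanish on
  $Y$. Then $Y$ corresponds to a minimal prime of $B\otimes\Field$, which extends to a minimal prime of the open
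  cylinder in Theorem~\ref{thm:universal}. This gives an associated prime $P$ of $I_{G}^{k}:f$, and hence of
  $I_{G}^{k}$. By~\eqref{eq:colon}, $P$ contains the columns of a hub and of all its neighbours. The variety of $P$ is
  therefore not a component of the variety of $I_{G}$, since the column of this hub can be changed arbitrarily.

  (ii) Take $B=\ZZ/\ell$ and $\Field=\ZZ$. A localization of $\Ring/I_{G}^{k}$ has non-zero $\ell$-torsion. Hence so has
  one of the graded pieces of $\Ring/I_{G}^{k}$, which are finitely generated abelian groups.
\end{proof}

The associated primes of $I_{G}^{k}$ are always defined over the algebraic closure of the prime field. So (i) determines
exactly which varieties occur, up to stable birational equivalence. In particular, embedded components need not be
unirational, and they can have arbitrary singularities defined over that field.

\section{The regularity}
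\label{sec:regularity}

From now on $\Field$ is a field.

\begin{thm}
  \label{thm:regularity}
  There is a constant $\kappa>0$ such that for all sufficiently large $n$ there is a connected bipartite graph $G$ with
  $n$ vertices and maximal degree four that satisfies
  \begin{equation*}
    \reg I_{G}^{k}\ge 2k+2^{2^{\kappa n}}\qquad\text{for all }k\ge n,
  \end{equation*}
  for every field and every $d_{0}\ge2$.
\end{thm}

The general bound of~\cite{CavigliaSbarra} gives $\reg I_{G}^{k}\le(4k)^{2^{d_{0}n-2}}$. So for fixed $d_{0}$ and $k=n$
the theorem is sharp up to the value of $\kappa$.

The first lemma reduces everything to the case $d_{0}=2$, and it will be used again in Section~\ref{sec:symbolic}. Its
special case $d_{0}'=d_{0}=2$ is known, see~\cite[Proposition~3.3]{JKS} and~\cite[Lemma~2.5]{NS}.

\begin{lemma}
  \label{lem:retract}
  Let $G'$ be an induced subgraph of $G$, let $2\le d_{0}'\le d_{0}$, and let $I_{G'}\subseteq\Sub$ be the ideal of $G'$
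  for a matrix with $d_{0}'$ rows. Then $\reg I_{G'}^{k}\le\reg I_{G}^{k}$. If $I_{G}^{(k)}$ is generated in degrees at
  most $D$, then so is $I_{G'}^{(k)}$.
\end{lemma}
\begin{proof}
  Grade $\Ring$ by rows and columns. In the multidegrees supported on the first $d_{0}'$ rows and on the vertices of
  $G'$, the Koszul complexes of $\Ring/I_{G}^{k}$ and $\Sub/I_{G'}^{k}$ agree. This gives the first statement.

  By the Zariski--Nagata theorem~\cite{EisenbudHochster}, a radical ideal $I$ in a polynomial ring over a field
  satisfies $I^{(k)}=\bigcap\mathfrak{m}^{k}$, where $\mathfrak{m}$ runs through the maximal ideals that contain $I$. So
  a $\Field$-algebra homomorphism of polynomial rings that maps one radical ideal into another does the same for their
  symbolic powers. Apply this to the inclusion $\Sub\to\Ring$ and to the projection $\Ring\to\Sub$ that sets the other
  unknowns to zero. It follows that the projection maps $I_{G}^{(k)}$ onto $I_{G'}^{(k)}$.
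\end{proof}

Theorem~\ref{thm:universal} is a local statement and carries no information about degrees. The following invariant
makes the connection. For a finitely generated module $M$ over a Noetherian ring let
\begin{equation*}
  \lambda(M)=\sum_{P\text{ prime}}\length H^{0}_{P}(M_{P}).
\end{equation*}
Only the associated primes contribute. No summand increases when $M$ is replaced by a submodule or by a localization.
Part (ii) of the next lemma is a variant of known bounds on the arithmetic degree~\cite{BayerMumford,STV}.

\begin{lemma}
  \label{lem:lambda}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If $b^{e}x\neq0=b^{e+1}x$ for some $x\in M$ and some ring element $b$, then $\lambda(M)>e$.
  \item[(ii)] If $I$ is a non-zero proper homogeneous ideal in a polynomial ring $S$ with $N$ unknowns over an infinite
    field, then $\lambda(S/I)\le(1+\reg I)^{N}$.
  \end{enumerate}
\end{lemma}
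\begin{proof}
  (i) Let $M_{j}$ be generated by $b^{j}x$. For $j\le e$ let $P$ be a minimal prime of $M_{j}$. Then $b\in P$, and
  $(M_{j})_{P}$ has finite length. By Nakayama's lemma $(M_{j+1})_{P}$ is a proper submodule of it. Hence
  $\lambda(M)\ge\lambda(M_{0})>\dots>\lambda(M_{e+1})=0$.

  (ii) Let $\rho=\reg I$. In generic coordinates the reverse lexicographic initial ideal $\ini(I)$ is generated in
  degrees at most $\rho$~\cite{BayerStillman}. Fix $d$, and let $I'/I$ be the largest submodule of $S/I$ of dimension at
  most $d$. Its localization at a prime $P$ of dimension $d$ is $H^{0}_{P}((S/I)_{P})$. So the contribution of these
  primes to $\lambda(S/I)$ is at most the $d$-dimensional multiplicity of $I'/I$, which equals that of
  $\ini(I')/\ini(I)$. The latter is at most the sum of the lengths of $H^{0}_{P}((S/\ini(I))_{P})$ over the
  $\binom{N}{d}$ monomial primes $P$ of dimension $d$. Such a length counts the monomials in the $N-d$ unknowns of $P$
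  that are non-zero and $P$-torsion in $(S/\ini(I))_{P}$. All their exponents are less than $\rho$, since raising an
  exponent that is already at least $\rho$ does not affect membership in $\ini(I)_{P}$. Thus
  $\lambda(S/I)\le\sum_{d}\binom{N}{d}\rho^{N-d}=(1+\rho)^{N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
  By Lemma~\ref{lem:retract} assume that $d_{0}=2$. Field extensions preserve the regularity, so assume also that
  $\Field$ is infinite.

  \medskip\noindent
  {\em Step 1: One power.}
  Let $r\ge1$ and $e=2^{2^{r}}$. Mayr and Meyer~\cite[Section~6]{MayrMeyer} construct a congruence on the monomials in
  $O(r)$ unknowns, generated by $O(r)$ relations of bounded degree, with the following property: There are four
  unknowns $S,F,C_{1},B_{1}$ such that the monomials which are congruent to $SC_{1}$ and divisible by $S$ or $F$ are
  exactly $SC_{1}$ and $FC_{1}B_{1}^{e}$.

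  Let $B$ be the quotient of the polynomial ring over $\ZZ$ by these relations and by the products of $SC_{1}$ with all
  unknowns. It has size $O(r)$. No proper multiple of $SC_{1}$ is congruent to $SC_{1}$. So the sum of the coefficients
  of all monomials congruent to $SC_{1}$ is a well defined linear form on $B\otimes\Field$, and it takes the value $1$
  on $SC_{1}$. Hence
  \begin{equation*}
    B_{1}^{e}\cdot FC_{1}=SC_{1}\neq0\qquad\text{and}\qquad B_{1}^{e+1}\cdot FC_{1}=0
  \end{equation*}
  in $B\otimes\Field$, and in every open cylinder over it. Theorem~\ref{thm:universal} gives a graph $G_{r}$ with at
  most $\kappa_{1}r$ vertices, for an absolute constant $\kappa_{1}$, and an exponent $k_{r}\le\kappa_{1}r$, for which
  such a cylinder is a submodule of a localization of $\Ring/I_{G_{r}}^{k_{r}}$. By Lemma~\ref{lem:lambda},
  \begin{equation}
    \label{eq:one-power}
    \big(1+\reg I_{G_{r}}^{k_{r}}\big)^{2\kappa_{1}r}\ge\lambda\big(\Ring/I_{G_{r}}^{k_{r}}\big)>2^{2^{r}}.
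  \end{equation}

  \medskip\noindent
  {\em Step 2: All higher powers.}
  Let $G_{r}'$ be the disjoint union of $G_{r}$ and one edge. Its ideal is $I_{G_{r}}+(\delta)$ in
  $\Ring[x_{1},\dots,x_{4}]$, where $\delta=x_{1}x_{4}-x_{2}x_{3}$. This ring is free over the polynomial ring
  $\Sub=\Ring[x_{2},x_{3},x_{1}-x_{4}]$, with basis $\delta^{i},x_{1}\delta^{i}$ $(i\ge0)$. For $k\ge k_{r}$ its quotient
  by $I_{G_{r}'}^{k}$ is a finite $\Sub$-module with the direct summand
  $(\Sub/I_{G_{r}}^{k_{r}}\Sub)\,\delta^{k-k_{r}}$. The regularity is determined by local cohomology, which may be
  computed over $\Sub$. Therefore
  \begin{equation*}
    \reg I_{G_{r}'}^{k}\ge\reg I_{G_{r}}^{k_{r}}+2(k-k_{r}).
  \end{equation*}
  Given $n$, let $r=\lfloor(n-3)/\kappa_{1}\rfloor$. Attach a path to a vertex of degree three of $G_{r}$ so that the
  resulting graph $G$ has $n$ vertices. At least three vertices are added, so $G_{r}'$ is an induced subgraph of $G$. By
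  Lemma~\ref{lem:retract} and~\eqref{eq:one-power},
  \begin{equation*}
    \reg I_{G}^{k}\ge2k+2^{2^{r}/(2n)}-2n-1\qquad\text{for all }k\ge n.
  \end{equation*}
  So any $\kappa<1/\kappa_{1}$ works for large $n$.
\end{proof}

\section{The symbolic powers}
\label{sec:symbolic}

The symbolic power $I_{G}^{(k)}$ is obtained from $I_{G}^{k}$ by discarding all embedded components. It depends only on
the well understood minimal primes of $I_{G}$. Nevertheless, its generators can be much more complicated than those of
$I_{G}^{k}$, which have degree $2k$.

\begin{defi}
  \label{def:G34}
  The graph $G_{34}$ has the vertices $v$, $w$ and $u_{i},u_{i}',a_{i},b_{i}$ for $1\le i\le8$. The sixteen vertices
  $u_{i},u_{i}'$ are called \emph{central}. Any two of them are adjacent, except for the eight pairs $u_{i},u_{i}'$. The
  other edges are $(v,u_{i})$, $(u_{i},a_{i})$, $(w,u_{i}')$ and $(u_{i}',b_{i})$ for $1\le i\le 8$.
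\end{defi}

\begin{thm}
  \label{thm:symbolic}
  Assume that $G$ contains $G_{34}$ as an induced subgraph. Then, for every field, every $d_{0}\ge2$ and every
  $k\ge15$, the ideal $I_{G}^{(k)}$ has a minimal generator of degree at least $\frac14\lfloor k/15\rfloor^{2}$. In
  particular, $\reg I_{G}^{(k)}$ is not bounded by a linear function of $k$, and the symbolic Rees algebra of $I_{G}$ is
  not Noetherian.
\end{thm}

The columns of the leaves $a_{i},b_{i}$ define eight general points of $\PP^{1}\times\PP^{1}$, and $I_{G}^{(k)}$ encodes
the curves of multiplicity $m=\lfloor k/15\rfloor$ at these points. The eight points lie on an elliptic curve. When one
of them moves along it, the sum of the residual intersection points moves by multiplication with $-m$, which is a map of
degree $m^{2}$. This forces the equations to have large degree in the columns of the leaves.

\begin{proof}
  A Noetherian symbolic Rees algebra has finitely many homogeneous generators, and then the degrees of the generators of
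  $I_{G}^{(k)}$ have a linear bound. So it suffices to prove the first statement. By Lemma~\ref{lem:retract} assume that
  $G=G_{34}$ and $d_{0}=2$. Let $m=\lfloor k/15\rfloor$, and suppose that $I_{G}^{(k)}$ is generated in degrees at most
  $D$. The generators may be taken homogeneous in each column.

  \medskip\noindent
  {\em Step 1: Reduction to eight points.}
  Let $A$ be the polynomial ring in the columns of the leaves, and let $F$ be its field of fractions. For a central
  vertex $u$ with adjacent leaf $x$ write $\tilde p_{u}=z_{u}\tilde p_{x}+(0,y_{u})$. Then
  $\Ring'=\Ring\otimes_{A}F$ is the polynomial ring $F[y,z,\tilde p_{v},\tilde p_{w}]$. Put
  $\ell_{u_{i}}=f^{12}_{a_{i}v}$ and $\ell_{u_{i}'}=f^{12}_{b_{i}w}$. The ideal $I_{G}\Ring'$ is generated by all
  $y_{u}$, all $z_{u}\ell_{u}$, and the products $z_{u}z_{u'}$ for adjacent central vertices $u,u'$. It is radical,
  because $I_{G}$ is, and its minimal primes are
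  \begin{equation*}
    P_{U}=(y)+(z_{u}:u\notin U)+(\ell_{u}:u\in U),\qquad\text{where }U\subseteq\{u_{i},u_{i}'\}\text{ for some }i.
  \end{equation*}
  They are generated by linear forms, so $I_{G}^{(k)}\Ring'=\bigcap_{U}P_{U}^{k}$.

  Let $Z=y_{u_{1}}^{k-15m}\prod_{u}z_{u}^{m}$. This monomial has order $k-(|U|-1)m$ along $P_{U}$. Hence a polynomial
  $h\in F[\tilde p_{v},\tilde p_{w}]$ satisfies $Zh\in I_{G}^{(k)}\Ring'$ if and only if $h$ lies in
  \begin{equation*}
    \Jfr_{m}=\bigcap_{i=1}^{8}(\ell_{u_{i}},\ell_{u_{i}'})^{m}.
  \end{equation*}
  This is the bihomogeneous ideal of the forms that vanish to order at least $m$ at the eight points
  $([\tilde p_{a_{i}}],[\tilde p_{b_{i}}])$ of $\PP^{1}\times\PP^{1}$.

  Each $P_{U}^{k}$ is homogeneous for the grading by monomials in $y,z$. Expand the generators of $I_{G}^{(k)}$ in these
  monomials. Then the coefficients of the monomials that divide $Z$ generate $\Jfr_{m}$. Thus $\Jfr_{m}$ is generated
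  by a set $\mathcal{H}$ of polynomials in $A[\tilde p_{v},\tilde p_{w}]$ that are homogeneous in each column and have
  total degree at most $D$.

  \medskip\noindent
  {\em Step 2: The elliptic curve.}
  Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\Field$. Let
  $E\subseteq\PP^{1}\times\PP^{1}$ be a curve of bidegree $(2,2)$ whose equation has one coefficient $1$, while the
  other eight are algebraically independent over $\Field$. Let $\Field_{0}$ be the field that they generate over
  $\Field$. By Bertini's theorem $E$ is a smooth curve of genus one. Choose $R_{1},\dots,R_{8}\in E(\Omega)$ such that
  $R_{i}$ is not algebraic over $\Field_{0}(R_{1},\dots,R_{i-1})$. Let $\LL$ be the algebraic closure of
  $\Field_{0}(R_{1},\dots,R_{7})$ in $\Omega$.

  No other curve of bidegree $(2,2)$ passes through all $R_{i}$. Otherwise $R_{8}$ would be the unique effective divisor
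  of the degree one line bundle $\mathcal{O}_{E}(2,2)(-R_{1}-\dots-R_{7})$, and so it would be defined over $\LL$. By
  linear algebra it follows that $\Field_{0}\subseteq\Field(R_{1},\dots,R_{8})$. The latter field thus has transcendence
  degree $16$, so the sixteen affine coordinates of the $R_{i}$ are algebraically independent. Hence there is an
  embedding $F\subseteq\Omega$ over $\Field$ with $([\tilde p_{a_{i}}],[\tilde p_{b_{i}}])=R_{i}$. Extend the scalars
  from $F$ to~$\Omega$.

  For $j\ge0$ let $N_{j}$ be the dimension of the part of $\Jfr_{j}$ of bidegree $(2j+1,2j)$. Then $N_{0}=2$, and
  counting conditions gives
  \begin{equation*}
    N_{j}\ge(2j+2)(2j+1)-8\binom{j+1}{2}=2j+2.
  \end{equation*}
  For $j\ge1$ the forms in this part that vanish on $E$ span a space of dimension $N_{j-1}$, since $E$ is smooth. The
  restrictions to $E$ give sections of a line bundle of degree $2(4j+1)-8j=2$, so $N_{j}\le N_{j-1}+2$. By induction
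  $N_{j}=2j+2$. In particular $N_{m}>N_{m-1}$, and some form in $\Jfr_{m}$ of bidegree $(2m+1,2m)$ does not vanish on
  $E$. Therefore some $h\in\mathcal{H}$ does not vanish on $E$ and has total degree $d\le4m+1$ in
  $\tilde p_{v},\tilde p_{w}$.

  \medskip\noindent
  {\em Step 3: Moving the eighth point.}
  In $h$ replace $\tilde p_{a_{i}},\tilde p_{b_{i}}$ for $i\le7$ by homogeneous coordinates of $R_{i}$ in $\LL$. The
  result is a multihomogeneous form over $\LL$ in $(\tilde p_{a_{8}},\tilde p_{b_{8}})$ and
  $(\tilde p_{v},\tilde p_{w})$. It defines a section $\sigma$ of a line bundle on the surface $E\times E$ over $\LL$.
  The point $R_{8}$ lies over the generic point of the first factor. On the fibre over $R_{8}$ the section $\sigma$ is a
  non-zero multiple of $h|_{E}$, which vanishes to order at least $m$ at $R_{1},\dots,R_{8}$. Hence $\sigma\neq0$, and
  \begin{equation*}
    \Gamma=\operatorname{div}(\sigma)-m\Delta-m\sum_{i=1}^{7}E\times\{R_{i}\}
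  \end{equation*}
  is effective, where $\Delta$ is the diagonal. Let $E_{1}$ and $E_{2}$ be the classes of $\{\mathrm{pt}\}\times E$ and
  $E\times\{\mathrm{pt}\}$. Both projections $E\to\PP^{1}$ have degree two. So $\Gamma$ is numerically equivalent to
  $aE_{1}+bE_{2}-m\Delta$, where
  \begin{equation*}
    0\le a\le2D\qquad\text{and}\qquad b=2d-7m\le m+2.
  \end{equation*}
  The classes $E_{1},E_{2},\Delta$ have self-intersection zero, and any two of them have intersection number one.
  Effective divisors on an abelian surface intersect non-negatively, because they can be translated. Thus
  \begin{equation*}
    0\le\Gamma\cdot E_{1}=b-m\qquad\text{and}\qquad0\le\tfrac12\Gamma^{2}=a(b-m)-bm.
  \end{equation*}
  It follows that $m^{2}\le bm\le a(b-m)\le4D$.
\end{proof}

\begin{cor}
  \label{cor:random}
  There is a constant $\kappa'>0$ such that the following holds for a proportion of the graphs on $\{1,\dots,n\}$ that
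  tends to one as $n\to\infty$: For every field and every $d_{0}\ge2$ the conclusions of Theorem~\ref{thm:symbolic}
  hold, and $\reg I_{G}^{k}\ge2k+2^{n^{\kappa'}}$ for all $k\ge\log_{2}n$.
\end{cor}
\begin{proof}
  Let $G'$ be a graph with $s\le\frac12\log_{2}n$ vertices. In a uniformly random graph $G$ fix $s$ disjoint sets of
  $\lfloor n/s\rfloor$ vertices. Try to pick successively from the $i$th set a vertex whose adjacencies to the vertices
  picked before are those of the $i$th vertex of $G'$. This fails with probability at most
  $s(1-2^{-s})^{\lfloor n/s\rfloor}$, which tends to zero. Apply this to $G_{34}$ and to the graph of
  Theorem~\ref{thm:regularity} with $\lfloor\frac12\log_{2}n\rfloor$ vertices. By Lemma~\ref{lem:retract} one can take
  $\kappa'=\kappa/3$.
\end{proof}

\begin{rem}[Comparison to earlier work]
  \label{rem:comparison}
  The closest result is due to Amalore Nambi and Selvaraja~\cite[Theorem~1.5]{NS}. They show that, for $d_{0}=2$ and
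  locally at suitable primes, $I_{G}$ is the sum of a complete intersection and a monomial edge ideal. From odd cycles
  in that edge ideal they obtain embedded primes, which answers a question of~\cite{ERT}. The changes of coordinates in
  the proofs of Theorems~\ref{thm:universal} and~\ref{thm:symbolic} are of the same kind. The difference is that here
  the vertices $v$ and $w$ keep their whole columns, so that the local ideal depends on the positions of the other
  points. The graphs of Theorem~\ref{thm:universal} have no odd cycles, and the powers of their monomial edge ideals
  have no embedded primes at all~\cite{SVV}.

  In the cases computed in~\cite{JKS,ERT} the regularity of $I_{G}^{k}$ is at most $2k+n-2$, and in the cases studied
  in~\cite{EneHerzog,JBR} the symbolic Rees algebra is Noetherian. Corollary~\ref{cor:random} shows that both properties
  fail for almost all graphs. That the Betti numbers of binomial edge ideals can depend on the characteristic was shown
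  in~\cite{BMSW}; Corollary~\ref{cor:murphy} concerns the Hilbert function, which for $k=1$ cannot.

  Several ideas are borrowed. Expressing arithmetic by involutions of a projective line goes back to von Staudt, and
  his constructions underlie Mn\"ev's universality theorem, see~\cite{Vakil}. The source of the double exponential is
  the construction of~\cite{MayrMeyer}. General points were used by Nagata~\cite{Nagata} to obtain rings that are not
  finitely generated, and Roberts~\cite{Roberts} derived a non-Noetherian symbolic Rees algebra from them. The
  intersection form of $E\times E$ was applied to asymptotic questions on ideals in~\cite{CEL}.

  The exponent $k$ in Theorem~\ref{thm:universal} grows with the size of $B$. The results therefore do not rule out a
  combinatorial description of $I_{G}^{k}$ for fixed $k$, nor a classification of the graphs with
  $I_{G}^{(k)}=I_{G}^{k}$ for all $k$.
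\end{rem}

\end{document}
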